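\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{definition}
\newtheorem{nn}{}[section]
\newcommand{\HH}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cosets}{\langle\gamma\rangle\backslash\Gamma}

\begin{document}

\title{Degeneration of Eisenstein series via the displacement function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Garbin, Jorgenson and Munn determined the limits of the parabolic and hyperbolic Eisenstein series of a finite volume hyperbolic surface when closed geodesics are pinched. We give a short proof of their theorem. Up to an elementary factor, both series are sums of powers of one function of the displacement $d(z,\gamma z)$. This function converges, with no rescaling, whether or not $\gamma$ is pinched, and the three parts of the theorem then follow from one termwise inequality. Our error estimate holds on the whole half-plane $\re s\ge1+\delta$, with a weight in $s$. An example shows that some weight is necessary.
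\end{abstract}

\section{Introduction}

\begin{nn}\label{1.1}
\textbf{Two kinds of Eisenstein series.}
Consider a hyperbolic surface $M=\Gamma\backslash\HH$ of finite volume and a primitive element $\gamma\in\Gamma$. After conjugation, either $\gamma z=z+\omega$ with $\omega>0$, and $\gamma$ belongs to a cusp $P$, or $\gamma z=e^{\ell_\gamma}z$, and $\gamma$ belongs to a closed geodesic of length $\ell_\gamma$. (We replace $\gamma$ by $\gamma^{-1}$ if necessary.) For $\re s>1$ the corresponding Eisenstein series are
\begin{equation}\label{series}
E_{{\rm par};M,P}(s,z)=\sum_{\eta\in\cosets}\Bigl(\frac{\im\eta z}{\omega}\Bigr)^s,
\qquad
E_{{\rm hyp};M,\gamma}(s,z)=\sum_{\eta\in\cosets}\bigl(\sin\theta(\eta z)\bigr)^s,
\end{equation}
where $\theta(z)=\arg z$. The first is classical, and the second is the scalar analogue of a series of Kudla and Millson \cite{KM}.

The terms of the first series measure distance to a horocycle, and those of the second measure distance to a geodesic. When the geodesic is pinched it recedes to infinity, so these distances have to be renormalized before they can be compared. Can both series be written in terms of a quantity which simply converges? We shall see that the length $d(z,\gamma z)$ of the geodesic loop at $z$ will do.
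\end{nn}

\begin{nn}\label{1.2}
\textbf{Earlier work.}
The limit theorem below is due to Garbin, Jorgenson and Munn \cite{GJM} and, by other methods, to Falliero \cite{F1}. The proof in \cite{GJM} writes each series as a Stieltjes integral against a counting function and proves that the counting functions converge. For a pinched geodesic this requires a shift by the width of a collar, whose boundary is compared with a horocycle. Counting functions are also used in \cite{GvP} for elliptic degeneration, in \cite{Ob} for decay rates, and in \cite{F2} for form-valued series and infinite volume. Resolvent methods reach beyond the half-plane of absolute convergence, which we do not attempt; see \cite{Sch} and \cite{F3}.

Summing a function of the displacement over a hyperbolic conjugacy class is an idea of Huber \cite{Hu}. Parkkonen and Paulin \cite{PP} treat the resulting counting problem, in a fixed group, for hyperbolic and parabolic classes together. Chatzakos and Petridis \cite{CP} remark that Huber's problem is related to \cite{GJM}. The contribution of this note is to use Huber's description along a degenerating family, where it makes the collar analysis and the convergence of counting functions unnecessary. I have not seen it used in this way. Two standard ingredients are shared with \cite{GJM}: packing by balls, and the fact that paths of bounded length cannot go far into a developing cusp.
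\end{nn}

\begin{nn}\label{1.3}
\textbf{The main result.}
Degenerating families are defined in section \ref{2.4}. Several geodesics may be pinched at once, at unrelated rates. The limit surface $M_0$ may be disconnected, and an Eisenstein series on one component is extended by zero to the others. Each series in (\ref{series}) has the form $\sum a^s$, and we call the positive numbers $a$ its \emph{bases}.

\medskip\noindent
\textbf{Main Theorem.} {\it Suppose that the finite volume hyperbolic surfaces $M_\ell$ degenerate to $M_0$. Then, for $z\in M_0$ and $\re s>1$, the following hold as $\ell\to0$.
\begin{itemize}
\item[\rm i)] For a non-degenerating hyperbolic element $\gamma$,
$$E_{{\rm hyp};M_\ell,\gamma}(s,z)\longrightarrow E_{{\rm hyp};M_0,\gamma}(s,z).$$
\item[\rm ii)] For a cusp $P$ of $M_\ell$,
$$E_{{\rm par};M_\ell,P}(s,z)\longrightarrow E_{{\rm par};M_0,P}(s,z).$$
\item[\rm iii)] For an element $\gamma$ whose geodesic is pinched to the pair of cusps $P_1,P_2$,
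$$\ell_\gamma^{-s}E_{{\rm hyp};M_\ell,\gamma}(s,z)\longrightarrow
E_{{\rm par};M_0,P_1}(s,z)+E_{{\rm par};M_0,P_2}(s,z).$$
\end{itemize}
More precisely, write $E_\ell\to E_0$ for any of these limits. Let $K\subset M_0$ be compact, let $\delta>0$, and let $B>0$ exceed the supremum of the bases of $E_0$ over $z\in K$, which is finite. Then there are numbers $\varepsilon(\ell)\to0$ such that, for all small $\ell$,
\begin{equation}\label{main}
|E_\ell(s,z)-E_0(s,z)|\le\varepsilon(\ell)\,|s|\,B^{\re s}
\qquad\text{for all $z\in K$ and all $s$ with $\re s\ge1+\delta$.}
\end{equation}}

\noindent
\textbf{Explanation of the uniformity.}
By (\ref{main}), the convergence is uniform for $z\in K$ and $s$ in any bounded part of the half-plane. One may take $B<1$ if $K$ misses the geodesic in (i), or the closed cusp neighborhoods of area one at $P$ in (ii) and at $P_1,P_2$ in (iii). The convergence is then also uniform on each unbounded region $\re s\ge1+\delta$, $|\im s|\le A\re s$.

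The statement in \cite{GJM} asserts uniformity in the half-planes $\re s\ge1+\delta$. If this is read literally, with no weight and no restriction on $\im s$, it is false: Remark \ref{4.2} gives a counterexample on every vertical line. The estimate (\ref{main}) is our corrected form of that clause.
\end{nn}

\begin{nn}\label{1.4}
\textbf{Outline of the paper.}
Section 2 expresses both series through one height function and bounds them. Section 3 shows that the height function converges and identifies the limiting series. Section 4 deduces the Main Theorem and gives the counterexample.
\end{nn}

\section{Background material}

\begin{nn}\label{2.1}
\textbf{Basic notation.}
We write $\sigma=\re s$. In the coordinates $w=x+iy=e^{\rho+i\theta}$, the metric of $\HH$ is $(dx^2+dy^2)/y^2=(d\rho^2+d\theta^2)/\sin^2\theta$. Its distance function satisfies \cite[Theorem 7.2.1]{Be}
\begin{equation}\label{distance}
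2\sinh\frac{d(w,w')}2=\frac{|w-w'|}{\sqrt{\im w\,\im w'}}.
\end{equation}
We identify functions on a surface with invariant functions on its universal cover.
\end{nn}

\begin{nn}\label{2.2}
\textbf{The height function.}
For $\Gamma$ and $\gamma$ as in section \ref{1.1}, define the \emph{height} $h$ and the series $F$ by
\begin{equation}\label{height}
h(w)=\frac1{2\sinh\bigl(d(w,\gamma w)/2\bigr)},\qquad
F(s,z)=\sum_{\eta\in\cosets}h(\eta z)^s.
\end{equation}
If $\gamma$ is hyperbolic, put $\lambda=2\sinh(\ell_\gamma/2)$. Taking $w'=w+\omega$ or $w'=e^{\ell_\gamma}w$ in (\ref{distance}) gives
\begin{equation}\label{formulas}
\begin{array}{lll}
h(w)=(\im w)/\omega,\quad & E_{{\rm par};M,P}=F\quad & \text{if $\gamma$ is parabolic},\\[1mm]
h(w)=(\sin\theta(w))/\lambda,\quad & E_{{\rm hyp};M,\gamma}=\lambda^sF\quad & \text{if $\gamma$ is hyperbolic}.
\end{array}
\end{equation}
The next bound does not depend on $\gamma$. In particular, it survives when $\ell_\gamma\to0$.
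\end{nn}

\begin{nn}\label{2.3}
\textbf{Lemma.} {\it Suppose that at most $m$ elements $\eta\in\Gamma$ satisfy $d(z,\eta z)<2$. Then $h(z)\le2m$, and $F(\sigma,z)\le(2m)^\sigma\zeta(\sigma)$ for $\sigma>1$.}
\end{nn}

\begin{proof}
By (\ref{formulas}), the gradient of $\log h$ has length $1$ or $|\cos\theta|$, so $\log h$ is $1$-Lipschitz. In the cylinder $\langle\gamma\rangle\backslash\HH$, the set $\{h\ge t\}$ has area at most $2/t$. Indeed, in the parabolic case its area is $1/t$. In the hyperbolic case it is empty or has area $2\ell_\gamma\cot\theta_0\le2\ell_\gamma/(\lambda t)\le2/t$, where $\theta_0=\arcsin(\lambda t)$.

Suppose that $h(\eta z)\ge t$ for $n$ distinct cosets. As $\eta$ runs through all elements of these cosets, the open unit balls about the points $\eta z$ lie in $\{h\ge t/e\}$ and cover no point more than $m$ times. Integrating the sum of their indicator functions over the cylinder gives $nv\le2em/t$, where $v=2\pi(\cosh1-1)>e$ is the area of a unit ball. Hence $t\le2m/n$. Thus the $n$-th largest base of $F$ is at most $2m/n$, and both assertions follow.
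\end{proof}

\begin{nn}\label{2.4}
\textbf{Degenerating families.}
Fix a connected oriented surface $S$ of finite type and a finite union $C\subset S$ of disjoint simple closed curves. A \emph{degenerating family} consists of complete hyperbolic surfaces of finite volume
$$M_\ell=(S,\mu_\ell),\qquad M_0=(S\setminus C,\mu_0),$$
where $\ell$ lists the lengths of the $\mu_\ell$-geodesics homotopic to the curves of $C$, such that
\begin{equation}\label{metrics}
\mu_\ell\to\mu_0\quad\text{uniformly on compact subsets of $M_0$ as $\ell\to0$.}
\end{equation}
Each curve of $C$ gives two cusps of $M_0$, one on each side. The families of \cite[\S2.5]{GJM} are of this kind. Their construction identifies larger and larger compact parts of $M_0$ with subsurfaces of $M_\ell$, and these identifications extend over the remaining annuli to diffeomorphisms $S\to M_\ell$. For them (\ref{metrics}) is Abikoff's theorem \cite[Theorem 8]{Ab}, which is also the starting point of \cite{GJM}.

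Let $X$ be the universal cover of $S$ and $\Gamma$ its deck group. These stay fixed, and only the metric varies. For $\ell\ne0$, the lift of $\mu_\ell$ makes $X$ isometric to $\HH$; call its distance $d_\ell$. We fix a primitive $\gamma\in\Gamma$ whose free homotopy class, according to the part of the theorem, is that of (i) a closed geodesic of $M_0$, (ii) a simple loop around the puncture $P$, or (iii) a curve of $C$.

Let $X_0\subset X$ be the preimage of $M_0$, and call its components \emph{regions}. To picture them, choose an auxiliary finite volume hyperbolic metric on $S$ in which $C$ is geodesic, by gluing pieces with geodesic boundaries of length one. In this metric the lifts of the curves of $C$ form a locally finite family of disjoint geodesics, which we call \emph{walls}. The regions are then convex, hence simply connected. So a region $R$, with the lift of $\mu_0$, is isometric to $\HH$, and its stabilizer $\Gamma_R$ uniformizes a component of $M_0$. Let $d_0$ be the $\mu_0$-distance on $X_0$, with $d_0=\infty$ between different regions.

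Using $d_\ell$ in (\ref{height}) defines $h_\ell$ and $F_\ell$. This includes $\ell=0$, with the convention $1/\infty=0$. All the series $F_\ell$ are indexed by the same set $\cosets$. We write $\lambda_\ell$ for the value of $\lambda$ on $M_\ell$, when it is defined.
\end{nn}

\section{Convergence of height functions}

We first identify $F_0$, and then show that the bases of $F_\ell$ converge to those of $F_0$.

\begin{nn}\label{3.1}
\textbf{Lemma.} {\it In cases {\rm(i)}, {\rm(ii)} and {\rm(iii)} respectively, $F_0$ equals}
$$\lambda_0^{-s}E_{{\rm hyp};M_0,\gamma},\qquad E_{{\rm par};M_0,P},\qquad
E_{{\rm par};M_0,P_1}+E_{{\rm par};M_0,P_2}.$$
\end{nn}

\begin{proof}
We have $h_0(\eta z)\ne0$ exactly when $\eta z$ lies in a $\gamma$-invariant region $R$. Fix such an $R$. If the orbit of $z$ misses $R$, then $R$ contributes no terms. Otherwise we may assume $z\in R$, and then $\eta z\in R$ if and only if $\eta\in\Gamma_R$. So $R$ contributes the series (\ref{height}) of the pair $(\Gamma_R,\gamma)$ on the component $\Gamma_R\backslash R$, extended by zero.

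It remains to list the invariant regions. If there are two, then $\gamma$ permutes the finitely many walls separating them, so a power of $\gamma$ preserves each of these walls. Each is therefore the axis of $\gamma$ in the auxiliary metric. Hence we are in case (iii), and the two regions are those adjacent to the axis. Conversely, in case (iii) these two regions are invariant, and $\gamma$ acts on them as the primitive parabolic elements of $P_1$ and $P_2$. In cases (i) and (ii), the closed curve in $M_0$ which represents $\gamma$ has a $\gamma$-invariant lift, and this lies in the unique invariant region. Now apply (\ref{formulas}).
\end{proof}

\begin{nn}\label{3.2}
\textbf{Lemma.} {\it Let $K\subset M_0$ be compact, and let $\widetilde K\subset X_0$ be its full preimage.
\begin{itemize}
\item[\rm a)] On $\widetilde K$, the function $h_0$ is bounded and $h_\ell\to h_0$ uniformly.
\item[\rm b)] For each $\sigma>1$, the sums $F_\ell(\sigma,z)$ are bounded uniformly for $z\in\widetilde K$ and small $\ell$, including $\ell=0$.
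\item[\rm c)] In case {\rm(i)}, $\lambda_\ell\to\lambda_0$.
\end{itemize}}
\end{nn}

\begin{proof}
Fix $T>0$ and $\kappa>1$. The closed $T$-neighborhood $K'$ of $K$ in the complete surface $M_0$ is compact. By (\ref{metrics}), for small $\ell$ the $\mu_\ell$-length and the $\mu_0$-length of any path in $K'$ agree up to a factor $\kappa$. A path which starts in $K$ and leaves $K'$ has $\mu_0$-length at least $T$ before it leaves, hence $\mu_\ell$-length at least $T/\kappa$. Lifting paths to $X$ and taking infima, we get, for small $\ell$,
\begin{equation}\label{truncated}
\kappa^{-1}\min\{d_0(w,w'),T\}\le\min\{d_\ell(w,w'),T\}\le\kappa\min\{d_0(w,w'),T\}
\qquad(w,w'\in\widetilde K).
\end{equation}

Take first $T=4$ and $\kappa=2$. For $z\in\widetilde K$, the inequality $d_\ell(z,\eta z)<2$ then implies $d_0(z,\eta z)<4$. Since the groups $\Gamma_R$ are discrete and $K$ is compact, the number of such $\eta$ has a bound $m$ independent of $z$. Lemma \ref{2.3} gives
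\begin{equation}\label{bounds}
h_\ell(z)\le2m,\qquad F_\ell(\sigma,z)\le(2m)^\sigma\zeta(\sigma)
\qquad(z\in\widetilde K,\ \ell\ne0\text{ small}).
\end{equation}
The first inequality says that $d_\ell(z,\gamma z)\ge r$ for a fixed $r>0$. By (\ref{truncated}) these displacements, truncated at any $T$, converge uniformly on $\widetilde K$. The function $1/(2\sinh(t/2))$ is uniformly continuous on $[r,\infty)$ and tends to zero at infinity, so (a) follows. Fatou's lemma extends (\ref{bounds}) to $\ell=0$, which proves (b).

For (c), let $N$ be the closed $d_0$-neighborhood of radius one of the axis of $\gamma$ in its invariant region. It is compact modulo $\gamma$, so $h_\ell\to h_0$ uniformly on $N$ by (a). The function $h_0$ takes its maximum $1/\lambda_0$ on the axis and a smaller constant value on $\partial N$. So for small $\ell$ the maximum of $h_\ell$ on $N$ is attained in the interior. By (\ref{formulas}), every local maximum of $h_\ell$ has the value $1/\lambda_\ell$. Thus $1/\lambda_\ell=\max_Nh_\ell\to\max_Nh_0=1/\lambda_0$.
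\end{proof}

\section{Convergence of Eisenstein series}

\begin{nn}\label{4.1}
\textbf{Proof of the Main Theorem.}
In cases (i), (ii) and (iii) respectively, put
$$c_\ell=\lambda_\ell,\quad 1,\quad \frac{2\sinh(\ell_\gamma/2)}{\ell_\gamma}
\qquad\text{and}\qquad c_0=\lambda_0,\quad1,\quad1.$$
Then $c_\ell\to c_0$, by Lemma \ref{3.2}(c) in case (i). Let $a_\ell=c_\ell h_\ell$. By (\ref{formulas}) and Lemma \ref{3.1}, in all three cases and for all $\ell$ including $0$,
$$E_\ell(s,z)=c_\ell^sF_\ell(s,z)=\sum_{\eta\in\cosets}a_\ell(\eta z)^s.$$
By Lemma \ref{3.2}(a), $a_0$ is bounded on $\widetilde K$ and $u_\ell=\sup_{\widetilde K}|a_\ell-a_0|\to0$. In particular $a_\ell\le B$ on $\widetilde K$ for small $\ell$.

We may assume $\delta\le1$. For $0\le a\le b\le B$ and $\sigma\ge1+\delta$, integrating $st^{s-1}$ from $a$ to $b$ gives
$$|b^s-a^s|\le|s|\,(b-a)\,b^{\sigma-1}\le|s|\,(b-a)^{\delta/2}\,b^{\sigma-\delta/2}
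\le|s|\,(b-a)^{\delta/2}\,B^{\sigma-1-\delta}\,b^{1+\delta/2}.$$
Apply this to each pair $\{a,b\}=\{a_\ell(\eta z),a_0(\eta z)\}$ and sum over $\eta$. For $z\in\widetilde K$ we obtain
$$|E_\ell(s,z)-E_0(s,z)|\le|s|\,u_\ell^{\delta/2}\,B^{\sigma-1-\delta}
\bigl(E_\ell(1+\delta/2,z)+E_0(1+\delta/2,z)\bigr).$$
The last factor is bounded by Lemma \ref{3.2}(b). This proves (\ref{main}), with $\varepsilon(\ell)$ a constant multiple of $u_\ell^{\delta/2}$. \hfill$\Box$
\end{nn}

\begin{nn}\label{4.2}
\textbf{Remark.} We show that the convergence need not be uniform on any vertical line, however points are tracked through the degeneration. Pinch a simple closed geodesic $\gamma$, of length $\ell$, on a once-punctured torus. The limit is the thrice-punctured sphere $\Gamma(2)\backslash\HH$. By symmetry we may take the new cusps to be $\infty$ and $0$. The cusp $\infty$ has width $2$, and $w\mapsto-1/w$ exchanges the two cusps and fixes $i$. So the base $1/2$ occurs at least twice in the limit series $E_0(s,i)$ of part (iii).

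Let $z'$ be any point of $M_\ell$. The bases of $\ell^{-s}E_{{\rm hyp};M_\ell,\gamma}(s,z')$ are the numbers $1/(\ell\cosh d)$, where $d$ runs over the distances from a lift of $z'$ to the lifts of the geodesic. The collar theorem \cite[Theorems 4.1.1 and 4.4.6]{Bu} says that the neighborhoods $\{\cosh d<\coth(\ell/2)\}$ of these lifts are disjoint. Since $2/\ell<\coth(\ell/2)$, the base $1/2$ occurs at most once.

If $D(s)=\sum_an_aa^s$ has distinct bases and converges absolutely on $\re s=\sigma$, then the mean value of $D(\sigma+it)a^{-it}$ over $t\in\mathbb R$ is $n_aa^\sigma$. Applying this to the difference of the two series, with $a=1/2$, gives
$$\sup_{\re s=\sigma}\bigl|\ell^{-s}E_{{\rm hyp};M_\ell,\gamma}(s,z')-E_0(s,i)\bigr|\ge2^{-\sigma}
\qquad\text{for all $\ell>0$, $z'\in M_\ell$ and $\sigma>1$.}$$

In parts (i) and (ii), the same mean value shows that uniformity on a vertical line would force each base of $E_0(s,z)$ to be exactly a base of $E_\ell(s,z)$ for small $\ell$. The points of $M_\ell$ at which a given base occurs lie on countably many curves, so an arbitrarily small change in the tracking of $z$ destroys this property.
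\end{nn}

\begin{nn}\label{4.3}
\textbf{Remark.} The proof of the Main Theorem never uses that $\Gamma$ acts freely, since Lemma \ref{2.3} allows the balls to overlap. It therefore applies when $S$ has finitely many cone points of fixed orders off $C$. One takes for $X$ the orbifold universal cover and defines the series by (\ref{series}).
\end{nn}

\end{document}
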